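\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ot}{\widetilde O}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[On a generalization of a conjecture of Pomerance]
{On a generalization of a conjecture of Pomerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout, $k>1$ and $m\geq 1$ are integers, $p$ is a prime and $\varphi$ is Euler's function. Call $k$ an {\it $m$-fold $P$-integer} if each reduced residue class modulo $k$ contains exactly $m$ of the first $m\varphi(k)$ primes not dividing $k$. For $m=1$ these are the $P$-integers. Pomerance \cite{p} showed that there are finitely many of them and conjectured that $30$ is the largest. Hajdu, Saradha and Tijdeman \cite{hst} proved that every $P$-integer is less than $10^{3500}$, and settled the conjecture under the Riemann Hypothesis. Yang and Togb\'e \cite{yt} then settled it unconditionally. We consider the question for general $m$.

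\vskip 2mm

\noindent
{\bf Problem.} For which $m$ can a large $k$ be an $m$-fold $P$-integer? How far from uniform must the distribution of the first $m\varphi(k)$ primes be?

\vskip 2mm

\noindent
For an interval $I$, let $\pi(I;k,a)$ count the primes $p\in I$ with $p\equiv a\pmod k$, and put
$$
V(I,k)=\min_{\lambda\in\mathbb R}\ \sums_{a \bmod k}\big(\pi(I;k,a)-\lambda\big)^2,\qquad V(x,k)=V((0,x],k).
$$
A star restricts a sum to reduced classes or to primitive characters. If $k$ is a large $m$-fold $P$-integer, then $V(x,k)=0$ for some $x\sim m\varphi(k)\log(mk)$. The following is known for large $k$.

\begin{itemize}
\item {\it Some class is missed altogether if $m\leq c\log\log k$.} This follows from Shatunov's bound \cite{sh} for the least prime in a progression.
\item {\it The integer $k$ is not an $m$-fold $P$-integer if $m\leq\log^Ak$, with $A$ fixed.} Elsholtz, Technau and Tichy \cite{ett} proved this by extending the method of \cite{hst}.
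\item {\it The variance of $\psi(x;k,a)$, summed over the reduced classes, is $\gg x\log k$ for $k\leq x\leq k\log^Ak$. Under the Generalized Riemann Hypothesis {\rm (GRH)} this holds for $k\leq x\leq k^{3/2-\varepsilon}$.} These results are due to Friedlander and Goldston \cite{fg}. Hooley extended the unconditional range to $x\leq k\exp(c\sqrt{\log k})$; see \cite{f} and \cite{has} for the history.
\end{itemize}

\noindent
The unconditional results in this list all stop at $m=k^{o(1)}$. We reach $m=k^{1/2-\varepsilon}$ for every large modulus, with no hypothesis. In the four theorems below, $\varepsilon$ is any fixed number with $0<\varepsilon<1/10$.

\begin{theorem}\label{main}
There is an effectively computable $k_0(\varepsilon)$ such that no $k\geq k_0(\varepsilon)$ is an $m$-fold $P$-integer with $m\leq k^{1/2-\varepsilon}$. More precisely, write such an $m$ as $k^\beta$, and let $N(a)$ of the first $m\varphi(k)$ primes not dividing $k$ lie in the class $a$. Then
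$$
\frac1{\varphi(k)}\sums_{a\bmod k}(N(a)-m)^2\geq(1-\varepsilon)\,\frac{1-2\beta}{2+2\beta}\,m.
$$
\end{theorem}

\begin{theorem}\label{var}
If $k$ exceeds an effectively computable $k_1(\varepsilon)$, then for all $x\geq k$,
$$
V(x,k)\geq\frac{x}{\log^2x}\left(\log\frac{k^{3/2}}{x}-\varepsilon\log k\right).
$$
\end{theorem}

The corresponding bound holds for $\psi(x;k,a)$; see \eqref{psi}. Thus GRH is removed from the lower bound of Friedlander and Goldston in its whole range. Hooley's conjecture \cite{ho} predicts $V(x,k)\sim x\log k/\log^2x$ here, which corresponds to the value $m/(1+\beta)$ in Theorem \ref{main}. So our bounds have the expected order of magnitude.

Blocks of consecutive primes that start later were studied by Hajdu and Saradha \cite{hs}, and in \cite{ett} for primes of size $O(k\log^Ak)$. We can treat primes up to $k^{12/7-\varepsilon}$.

\begin{theorem}\label{short}
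If $k\geq k_2(\varepsilon)$ and $k\leq H\leq x$, then
$$
V((x-H,x],k)\geq\frac{H}{2\log^2x}\left(\log\frac{k^2}{Hx^{7/12}}-\varepsilon\log k\right).
$$
Further, if $m\varphi(k)$ consecutive terms of the sequence of primes not dividing $k$ meet each reduced class exactly $m$ times, and $x$ is the largest of them, then $mx^{7/12}>k^{1-\varepsilon}$.
\end{theorem}

One would like to have $V(x,k)\gg x/\log x$ for every large $k$ and all $k\leq x\leq k^{2-\varepsilon}$. We have not been able to prove this. Harper and Soundararajan \cite{has} obtained such a bound for the sum of the variances over $k$, with $x$ fixed. Our method gives it for individual $k$ outside a sparse set that does not depend on $x$.

\begin{theorem}\label{almost}
There is a $\delta=\delta(\varepsilon)>0$ such that all but $O_\varepsilon(K^{1-\delta})$ integers $k\leq K$ satisfy
$$
V(x,k)\geq\frac{x}{2\log^2x}\left(\log\frac{k^2}{x}-\varepsilon\log k\right)\quad\text{for all }x\geq k,
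$$
and are not $m$-fold $P$-integers for any $m\leq k^{1-2\varepsilon}$.
\end{theorem}

In \cite{hst} and \cite{ett} the primes are tested against the function that is $1$ on the lower half of the classes and $-1$ on the upper half. We test them against a truncated Ramanujan expansion of the von Mangoldt function $\Lambda$, reduced modulo $k$, an idea taken from \cite{fg}. We omit the small denominators from this expansion, much as the major arcs are discarded in \cite{has} and in the earlier work on averages over $k$ cited there. For a single modulus, each character then comes with an additional character sum as a weight. This weight makes the small conductors negligible. For the large conductors we carry it through Vaughan's proof of the Bombieri--Vinogradov theorem. No zero-free region is needed except for the zeta function. In particular we use neither Siegel's theorem nor the zero-free half-plane of \cite{o}.

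\section{Lemmas}

We write $e(t)=e^{2\pi it}$, $d(n)$ for the divisor function and $\tau(\chi)$ for the Gauss sum. Let $N(\sigma,Q,T)$ be the total number of zeros $\rho$ with ${\rm Re}\,\rho\geq\sigma$ and $|{\rm Im}\,\rho|\leq T$ of the functions $L(s,\chi)$, where $\chi$ is primitive of conductor at most $Q$. A subscript $\leq U$ or $>U$ restricts the support of an arithmetic function.

\begin{lemma}\label{known}
Let $\xi>0$ be fixed and $Q,N,T,U\geq1$.

\noindent
{\rm (i)} For complex numbers $a_n$ and $b_\chi$,
\begin{align*}
\sum_{f\leq Q}\ \sums_{\chi\bmod f}\Big|\sum_{n\leq N}a_n\chi(n)\Big|^2&\ll(Q^2+N)\sum_n|a_n|^2,\\
\sum_{n\leq N}\Big|\sum_{f\leq Q}\ \sums_{\chi\bmod f}b_\chi\overline\chi(n)\Big|^2&\ll(Q^2+N)\sum_\chi|b_\chi|^2.
\end{align*}

\noindent
{\rm (ii)} If $\chi$ is non-principal modulo $f$, then $\sum_{n\leq z}\chi(n)\ll\sqrt f\log f$.

\noindent
{\rm (iii)} $\Lambda=\Lambda_{\leq U}+\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1+(\mu_{>U}*1)*\Lambda_{>U}$.

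\noindent
{\rm (iv)} For $z\geq1$ there is a function $g$ with $\int_{\mathbb R}|g|\ll\log 2z$ such that, for positive integers $n$, the integral $\int_{\mathbb R}g(t)n^{it}dt$ is $1$ if $n\leq z$ and $0$ otherwise.

\noindent
{\rm (v)} For $2\leq h\leq z$ we have $\pi(z)-\pi(z-h)\ll h/\log h$. Uniformly for $z^{7/12+\xi}\leq h\leq z$ we have $\pi(z)-\pi(z-h)\sim h/\log z$.

\noindent
{\rm (vi)} If $\chi$ is primitive of conductor $f$, $1<f\leq x$ and $2\leq y\leq z\leq x$, then
$$
\sum_{y<n\leq z}\Lambda(n)\chi(n)=-\sum_{|{\rm Im}\,\rho|\leq x}\int_y^zu^{\rho-1}du+O(\log^2x),
$$
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$.

\noindent
{\rm (vii)} $N(\sigma,Q,T)\ll_\xi(Q^2T)^{\min\{1,\,12(1-\sigma)/5\}+\xi}$ for $1/2\leq\sigma\leq1$.
\end{lemma}

\begin{proof}
The large sieve (i), the P\'olya--Vinogradov inequality (ii) and Vaughan's identity (iii) are in Chapters 7, 12 and 13 of \cite{ik}, and (iv) is Lemma 13.11 there. Part (v) consists of the Brun--Titchmarsh inequality \cite[Chapter 3]{mv} and Huxley's theorem \cite{hu1}. Part (vi) follows from \cite[Theorem 12.10]{mv}. Part (vii) combines the count of all zeros with Huxley's density estimate; see \cite{hu2} and \cite[Chapter 10]{ik}.
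\end{proof}

\begin{lemma}\label{lattice}
If $g$ is smooth and compactly supported, $J>0$ and $r\in\mathbb N$, then
$$
\sum_{l\in\mathbb Z,\ (l,r)=1}g\Big(\frac{Jl}r\Big)=\frac{\varphi(r)}J\int_{\mathbb R}g+O\Big(d(r)\int_{\mathbb R}|g'|\Big).
$$
\end{lemma}

\begin{proof}
The sum equals $\sum_{j\mid r}\mu(j)\sum_{n\in\mathbb Z}g(Jjn/r)$. The inner sum differs from $\frac r{Jj}\int g$ by at most $\int|g'|$.
\end{proof}

\begin{lemma}\label{G}
For $1\leq R_0\leq R$,
$$
\sum_{R_0<r\leq R,\ (r,k)=1}\frac{\mu^2(r)}{\varphi(r)}=\frac{\varphi(k)}k\log\frac R{R_0}+O\big(d(k)R_0^{-1/3}\big).
$$
\end{lemma}

\begin{proof}
Write $r$ times the summand, taken as $0$ when $(r,k)>1$, in the form $\sum_{j\mid r}b(j)$. Then $b$ is multiplicative. We have $b(p)=-1$ for $p\mid k$, while $b(p)=1/(p-1)$ and $b(p^2)=-p/(p-1)$ for $p\nmid k$. At all other prime powers $b$ vanishes. Hence
$$
\sum_j\frac{b(j)}j=\frac{\varphi(k)}k,\qquad\sum_j\frac{|b(j)|}{j^{2/3}}\ll d(k).
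$$
Since $\sum_{n\leq z}1/n=\log z+\gamma+O(z^{-1/3})$ for all $z>0$, the sum in the lemma is
$$
\sum_j\frac{b(j)}j\Big(\log\frac R{R_0}+O\big((j/R_0)^{1/3}\big)\Big),
$$
as required.
\end{proof}

\section{A criterion for the variance to be large}

Fix $0<\eta<1/100$. Implied constants may depend on $\eta$. By Plancherel's theorem we can fix $C\geq1$ and a smooth function $W$, compactly supported in $[-C,C]\setminus\{0\}$, such that
$$
w(v)=\int_{\mathbb R}W(u)e(uv)\,du
$$
is within $\eta$ of the indicator function of $[0,1]$ in $L^2(\mathbb R)$. Then
\begin{equation}\label{W}
\|W\|_2\leq1+\eta,\qquad\Big|\int_0^hw(v)\,dv\Big|\geq1-2\eta\quad(1-\eta\leq h\leq1).
\end{equation}

Let $K$ be large and $K\leq k\leq2K$. Let $J$, $R_0$ and $R$ satisfy
\begin{equation}\label{par}
J\geq1,\qquad R_0=JK^\eta,\qquad JK^{2\eta}\leq R\leq(JK)^{1/2}K^{-\eta}.
\end{equation}
Let $I=(y,x]$, with $y\geq0$, have length $H$, where
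\begin{equation}\label{int}
(1-\eta)Jk\leq H\leq Jk,\qquad H\geq x^{7/12+\eta}.
\end{equation}
These conditions imply $J\leq K^{1-6\eta}$, $R\leq K^{1-4\eta}$ and $x\leq K^4$. We write $X\lesssim Y$ or $X=\Ot(Y)$ if $X\ll_\xi K^\xi Y$ for every $\xi>0$. All estimates are uniform in the parameters above, and all constants are effective.

Let $\mathcal R$ be the set of squarefree $r\in(R_0,R]$ coprime to $k$. By Lemma \ref{G},
\begin{equation}\label{Gas}
G:=\sum_{r\in\mathcal R}\frac1{\varphi(r)}\sim\frac{\varphi(k)}k\log\frac R{R_0}\gg1.
\end{equation}
With $\bar r$ the inverse of $r$ modulo $k$, our test function is
$$
\Phi(a)=\sum_{r\in\mathcal R}\frac{\mu(r)}{\varphi(r)}\sum_{l\in\mathbb Z,\ (l,r)=1}W\Big(\frac{Jl}r\Big)e\Big(\frac{al\bar r}k-\frac{yl}{rk}\Big).
$$
It has period $k$. Only $0<|l|\leq Cr/J$ contribute, so the absolute values of its terms add up to $\Ot(R/J)$.

\vskip 1mm
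\noindent
{\bf Step 1: the mean of $\Phi$.} The Ramanujan sum $c_k(n)$ is unchanged when $n$ is multiplied by a unit modulo $k$. Also $|c_k(n)|\leq(k,n)$ and $\sum_{1\leq n\leq z}(k,n)\leq zd(k)$. Hence
$$
\sums_{a\bmod k}\Phi(a)\ll\sum_{r\in\mathcal R}\frac1{\varphi(r)}\sum_{1\leq l\leq Cr/J}(k,l)\lesssim\frac RJ.
$$
The minimum defining $V(I,k)$ is attained when $\lambda$ is the mean of the counts, so $\lambda\ll H/\varphi(k)\lesssim J$. Only $O(\log k)$ primes divide $k$. Therefore
\begin{equation}\label{mean}
\sums_{a\bmod k}\big(\pi(I;k,a)-\lambda\big)\Phi(a)=\sum_{p\in I}\Phi(p)+\Ot(R).
\end{equation}

\vskip 1mm
\noindent
{\bf Step 2: the mean square of $\Phi$.} Expand $|\Phi(a)|^2$ and sum over the reduced classes. The pairs $(l,r)$ and $(l',r')$ give the factor $c_k(lr'-l'r)$. We have $lr'=l'r$ only when the two pairs coincide. By Lemma \ref{lattice} these terms contribute
$$
\varphi(k)\sum_{r\in\mathcal R}\frac1{\varphi(r)^2}\Big(\frac{\varphi(r)}J\|W\|_2^2+O(d(r))\Big)=\frac{\varphi(k)G}J\|W\|_2^2+\Ot\Big(\frac{K^{1-\eta}}J\Big).
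$$
Consider the other terms with $R_1<r\leq2R_1$ and $R_2<r'\leq2R_2$. Here $n=lr'$ and $n'=l'r$ are distinct non-zero integers of size $O(Z)$, where $Z=R_1R_2/J$. Each pair $(n,n')$ arises $\Ot(1)$ times, and the sum of $(k,n-n')$ over all such pairs is $O(Z^2d(k))$. So these terms contribute
$$
\lesssim\frac{Z^2}{R_1R_2}\leq\frac{R^2}{J^2}\leq\frac{K^{1-2\eta}}J.
$$
Summing over dyadic $R_1,R_2$ and using \eqref{Gas}, we obtain
\begin{equation}\label{norm}
\sums_{a\bmod k}|\Phi(a)|^2\sim\frac{\varphi(k)G}J\|W\|_2^2.
\end{equation}

\vskip 1mm
\noindent
{\bf Step 3: the sum of $\Phi$ over primes.} For $p\in I$ put $v_p=(p-y)/(Jk)\in(0,1]$. If $\bar k$ is the inverse of $k$ modulo $r$, then $\bar r/k+\bar k/r\equiv1/(rk)\pmod1$. Thus
$$
e\Big(\frac{pl\bar r}k-\frac{yl}{rk}\Big)=e\Big(-\frac{pl\bar k}r\Big)e\Big(v_p\frac{Jl}r\Big).
$$
For $p\nmid r$ we have
$$
e\Big(-\frac{pl\bar k}r\Big)=\frac{\mu(r)}{\varphi(r)}+\frac1{\varphi(r)}\sum_{\substack{\chi\bmod r\\ \chi\neq\chi_0}}\tau(\overline\chi)\overline\chi(k)\chi(-lp).
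$$
Using this formula also for $p\mid r$ changes $\sum_{p\in I}\Phi(p)$ by $\Ot(R/J)$. Let $E$ be the resulting contribution of the non-principal characters. By Lemma \ref{lattice} with $g(u)=W(u)e(uv_p)$, the term $\mu(r)/\varphi(r)$ contributes
$$
\sum_{p\in I}\sum_{r\in\mathcal R}\frac1{\varphi(r)^2}\Big(\frac{\varphi(r)}Jw(v_p)+O(d(r))\Big).
$$
As $H/R_0\ll K^{1-\eta}$, it follows that
\begin{equation}\label{signal}
\sum_{p\in I}\Phi(p)=\frac GJ\sum_{p\in I}w(v_p)+E+\Ot(K^{1-\eta}).
\end{equation}
Divide $I$ into a large fixed number of equal parts and apply Lemma \ref{known}(v) to each, as we may by \eqref{int}. Since $w$ is continuous, this gives
\begin{equation}\label{pnt}
\sum_{p\in I}w(v_p)=\frac{Jk}{\log x}\Big(\int_0^{H/(Jk)}w(v)\,dv+o(1)\Big).
\end{equation}
By \eqref{W} and \eqref{Gas}, the first term on the right of \eqref{signal} has modulus $\gg K/\log K$.

\vskip 1mm
\noindent
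{\bf Step 4: the non-principal characters.} Each character in $E$ is induced by a primitive character $\chi$ of some conductor $f>1$, where $r=fs$. Call the induced character $\chi_s$. Since $r$ is squarefree, $|\tau(\overline{\chi_s})|=\sqrt f$.

For $s\in\mathbb N$ and $F\in\{1,2,4,\dots\}$, let $\mathcal X=\mathcal X(s,F)$ be the set of primitive characters whose conductor $f$ lies in $(F,2F]$ and makes $fs$ a squarefree number in $(R_0,R]$. We consider only pairs $(s,F)$ with $\mathcal X\neq\emptyset$. Putting $L=sF/J$, we then have
\begin{equation}\label{FL}
L>\tfrac12K^\eta,\qquad F\leq LJ<R.
\end{equation}
Define
$$
A(\chi,t)=\sum_{\substack{1\leq l\leq2CL\\ (l,s)=1}}\chi(l)l^{it},\qquad P(\chi,z)=\sum_{\substack{y<p\leq z\\ p\nmid s}}\chi(p).
$$
For $\kappa=\pm1$, $u>0$ and $0\leq v\leq1$, Mellin inversion gives
$$
W(\kappa u)e(\kappa uv)=\int_{\mathbb R}Y_\kappa(t,v)u^{it}dt,
$$
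where $Y_\kappa$ and $\partial Y_\kappa/\partial v$ are $O((1+|t|)^{-3})$. We use this with $u=J|l|/r$ and $\kappa$ the sign of $l$. The result is
$$
JE=\sum_{\substack{s,F,\kappa\\ (s,k)=1}}\frac1{sL\sqrt F}\int_{\mathbb R}\ \sum_{p\in I,\ p\nmid s}Y_\kappa(t,v_p)\sum_{\chi\in\mathcal X}c(\chi)\overline\chi(k)A(\chi,t)\chi(p)\,dt,
$$
where
$$
c(\chi)=\frac{(sF)^2}{\varphi(fs)^2}\cdot\frac{\tau(\overline{\chi_s})}{\sqrt F}\,\mu(fs)\chi(-\kappa)\Big(\frac J{fs}\Big)^{it}\lesssim1.
$$
The factor $\overline\chi(k)$ accounts for the condition $(f,k)=1$. Note that $c(\chi)$, $A(\chi,t)$ and $\mathcal X$ depend on neither $k$ nor $x$, once $K$, $J$ and $R$ are given. Put
$$
B(k)=B(k;s,F,\kappa,t)=\frac1{L\sqrt F}\max_{y\leq z\leq x}\Big|\sum_{\chi\in\mathcal X}c(\chi)\overline\chi(k)A(\chi,t)P(\chi,z)\Big|.
$$
Partial summation over $p$ yields
$$
JE\ll\sum_{s,F,\kappa}\frac1s\int_{\mathbb R}\frac{B(k)\,dt}{(1+|t|)^3}.
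$$
Let $D(k)$ be the part of the right side with $F>K^{\eta/5}$. The weights attached to $B(k)$ have total mass $O(\log^2K)$.

By M\"obius inversion and partial summation, $A(\chi,t)\lesssim(1+|t|)F$. So for $F\leq K^{\eta/5}$ the trivial bounds $P(\chi,z)\ll H$ and $|\mathcal X|\ll F^2$, together with \eqref{FL}, give
$$
B(k)\lesssim(1+|t|)F^{5/2}H/L\ll(1+|t|)JK^{1-\eta/2}.
$$
Hence
\begin{equation}\label{E}
E\lesssim K^{1-\eta/2}+D(k)/J.
\end{equation}

\begin{lemma}\label{criterion}
Assume \eqref{par} and \eqref{int}, with $K$ large in terms of $\eta$. If $D(k)\leq JK^{1-\eta/20}$, then
$$
V(I,k)\geq(1-7\eta)\frac H{\log^2x}\log\frac R{R_0}.
$$
\end{lemma}

\begin{proof}
By \eqref{W}, \eqref{signal}, \eqref{pnt} and \eqref{E}, the left side of \eqref{mean} has modulus at least $(1-2\eta+o(1))Gk/\log x$. Cauchy's inequality and \eqref{norm} now give
$$
V(I,k)\geq\Big(\frac{1-2\eta}{1+\eta}+o(1)\Big)^2\frac{Jk}{\log^2x}\cdot\frac{kG}{\varphi(k)}.
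$$
It remains to use $Jk\geq H$ and \eqref{Gas}.
\end{proof}

\section{A mean value result}

The following weighted form of Vaughan's mean value estimate will verify the criterion for every modulus.

\begin{theorem}\label{mv}
Let $x\geq2$, $1\leq F,L\leq x$ and $1\leq U\leq x^{1/3}$. Let $A(\chi)=\sum_{l\leq L}a_l\chi(l)$ with $|a_l|\leq1$. Then for $z\leq x$ and $\xi>0$,
\begin{multline*}
\sum_{F<f\leq2F}\ \sums_{\chi\bmod f}|A(\chi)|\Big(\Big|\sum_{p\leq z}\chi(p)\Big|+\sqrt x\Big)\\
\ll_\xi x^\xi\Big(\sqrt{Lx}\,\big(F^2+FL^{1/2}x^{1/4}+F\sqrt{x/U}\big)+Lx+LUF^{5/2}\Big).
\end{multline*}
\end{theorem}

\begin{proof}
In this proof $\lesssim$ hides factors $x^\xi$. There are $O(F^2)$ characters. By Cauchy's inequality and Lemma \ref{known}(i),
$$
\sqrt x\sum_\chi|A(\chi)|\ll\sqrt{Lx}\,(F^2+FL^{1/2}).
$$
This handles the term $\sqrt x$, and it also allows us to insert the proper prime powers. By partial summation it is therefore enough to bound
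$$
\sum_\chi|A(\chi)|\Big|\sum_{n\leq z}\Lambda(n)\chi(n)\Big|
$$
uniformly for $2\leq z\leq x$.

Apply Lemma \ref{known}(iii), and split the third term according to whether the argument of $\mu_{\leq U}*\Lambda_{\leq U}$ is at most $U$ or lies in $(U,U^2]$. By Lemma \ref{known}(ii), the first two terms and the first part of the third contribute $\lesssim U\sqrt F$ to each sum over $n$. As $|A(\chi)|\leq L$, their total is $\lesssim LUF^{5/2}$.

The remaining terms are convolutions of two factors, each of whose arguments is at most $x/U$. For the third term this uses $U^2\leq x/U$. They split into $O(\log^2x)$ sums
$$
\sum_{\substack{M\leq j<2M,\ N\leq n<2N\\ jn\leq z}}\alpha_j\alpha_n'\chi(jn),\qquad M\leq N\leq x/U,\quad MN\leq x,
$$
with coefficients $\alpha_j,\alpha_n'\lesssim1$ independent of $\chi$. Lemma \ref{known}(iv) removes the condition $jn\leq z$, at the cost of a logarithm and of twisting the coefficients by numbers of modulus one. The product $A(\chi)\sum_j\alpha_j\chi(j)$ is a character sum of length at most $2LM$ with coefficients $\lesssim1$. Hence Cauchy's inequality and Lemma \ref{known}(i) give
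\begin{align*}
\sum_\chi\Big|A(\chi)\sum_j\alpha_j\chi(j)\Big|\Big|\sum_n\alpha_n'\chi(n)\Big|
&\lesssim\big((F^2+LM)(F^2+N)LMN\big)^{1/2}\\
&\ll\sqrt{Lx}\,\big(F^2+F\sqrt{LM}+F\sqrt N\big)+Lx.
\end{align*}
Since $M\leq\sqrt x$ and $N\leq x/U$, this is within the stated bound.
\end{proof}

\section{Proofs of the theorems}

In the proofs of Theorems \ref{var}, \ref{short} and \ref{almost} we take $\eta=\varepsilon/20$.

\begin{proof}[Proof of Theorem \ref{var}]
We may assume that $x\leq k^{3/2-\varepsilon}$, since otherwise the bound is negative. Take
$$
K=k,\qquad I=(0,x],\qquad J=x/k,\qquad R=k^{1/2-\eta}.
$$
Then \eqref{par} and \eqref{int} hold. Put $U=R_0=Jk^\eta$, so that $U^3\leq UR^2=xk^{-\eta}$. Fewer than $\sqrt x$ primes divide $s$. Hence Theorem \ref{mv}, with $2CL$ in place of $L$, gives
\begin{equation}\label{five}
B(k)\lesssim F\sqrt{\frac{Fx}L}+x^{3/4}\sqrt F+x\sqrt{\frac F{LU}}+\frac x{\sqrt F}+UF^2
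\end{equation}
uniformly in $s$, $\kappa$ and $t$. By \eqref{FL} we have $F/L\leq J$ and $F\leq R\leq x^{1/2}k^{-\eta}$. So for $F>k^{\eta/5}$ the five terms are at most
$$
xk^{-\eta},\qquad xk^{-\eta/2},\qquad xk^{-\eta/2},\qquad xk^{-\eta/10},\qquad xk^{-\eta},
$$
respectively. Thus $D(k)\lesssim Jk^{1-\eta/10}$, and Lemma \ref{criterion} yields
$$
V(x,k)\geq(1-7\eta)\frac x{\log^2x}\Big(\log\frac{k^{3/2}}x-2\eta\log k\Big).
$$
As $\log(k^{3/2}/x)\leq\log k$ and $9\eta<\varepsilon$, this implies the assertion.
\end{proof}

\noindent
{\bf Remark.} Suppose that each $n\leq x$ is counted with the weight $\Lambda(n)/\log x$. The proper prime powers add only $\Ot(\sqrt xR/J)=\Ot(K^{1-\eta})$ to \eqref{mean}. On the primes the weight is increasing and at most $1$, so it is absorbed by the partial summation in Step 4, and it does not change the right side of \eqref{pnt}. The same proof therefore gives, for large $k$, all $x\geq k$ and all real $\lambda$,
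\begin{equation}\label{psi}
\sums_{a\bmod k}\big(\psi(x;k,a)-\lambda\big)^2\geq x\Big(\log\frac{k^{3/2}}x-\varepsilon\log k\Big).
\end{equation}
The exponent $3/2$ is forced by the first term in \eqref{five}. That term is exactly what square-root cancellation in each $A(\chi,t)$ and $P(\chi,z)$ gives, so assuming GRH would not improve this step.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be the $m\varphi(k)$-th prime not dividing $k$. Then $\pi(x)=m\varphi(k)+O(\log k)$. By the prime number theorem,
$$
\frac x{\log x}\sim m\varphi(k),\qquad\log x\sim(1+\beta)\log k.
$$
In particular $x\geq k$ for large $k$. The numbers $N(a)=\pi((0,x];k,a)$ have mean $m$. So Theorem \ref{var}, with $\varepsilon^2/2$ in place of $\varepsilon$, shows that
$$
\frac1{\varphi(k)}\sums_{a\bmod k}(N(a)-m)^2=\frac{V(x,k)}{\varphi(k)}\geq\frac{1/2-\beta-\varepsilon^2/2+o(1)}{1+\beta}\,m.
$$
This suffices, because $1/2-\beta\geq\varepsilon$.
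\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
For the first assertion we may assume that $Hx^{7/12}\leq k^{2-\varepsilon}$. Then $x^{7/12}\leq H^{1-\varepsilon}$, and \eqref{par} and \eqref{int} hold with
$$
K=k,\qquad y=x-H,\qquad J=H/k,\qquad R=H^{1/2}x^{-7/24}k^{-\eta}.
$$
We claim that
\begin{equation}\label{claim}
\sum_{\chi\in\mathcal X}|P(\chi,z)|\lesssim H\qquad(y\leq z\leq x).
\end{equation}
Since $F^2\sqrt x\leq R^2\sqrt x\leq H$, we may ignore the proper prime powers and the primes dividing $2s$. By partial summation it is enough to prove \eqref{claim} with $P(\chi,z)$ replaced by $\sum_{y_1<n\leq z}\Lambda(n)\chi(n)$, where $y_1=\max\{y,2\}$.

We apply Lemma \ref{known}(vi), whose error term is again negligible. A zero $\rho$ contributes
$$
\ll\min\Big\{H,\frac x{|{\rm Im}\,\rho|}\Big\}x^{\sigma-1},\qquad\sigma=\max\{{\rm Re}\,\rho,1/2\}.
$$
Put $T_0=x/H$, so that $F^2T_0\leq x^{5/12}$. Divide the range of $\sigma$ into intervals of length at most $1/\log x$. Divide the range of $|{\rm Im}\,\rho|$ into $[0,T_0]$ and dyadic intervals $(T/2,T]$ with $T_0<T\leq2x$. By the functional equation, the zeros to the left of the critical line are no more numerous than those to its right. With $b=\min\{1,12(1-\sigma)/5\}$, Lemma \ref{known}(vii) shows that each of the $O(\log^2x)$ groups of zeros contributes
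$$
\lesssim\frac xT(F^2T)^bx^{\sigma-1}\leq H(F^2T_0)^bx^{\sigma-1}\leq H,
$$
where $T=T_0$ for the lowest range. This proves \eqref{claim}.

Since $A(\chi,t)\ll L$, we get $B(k)\lesssim H/\sqrt F$, and so $D(k)\lesssim Jk^{1-\eta/10}$. The first assertion follows from Lemma \ref{criterion}, because
$$
\log\frac R{R_0}=\frac12\log\frac{k^2}{Hx^{7/12}}-2\eta\log k.
$$

For the second assertion, suppose that $mx^{7/12}\leq k^{1-\varepsilon}$. Then $x\leq k^2$ and $k\geq x^{7/12+\varepsilon/2}$. Let $q$ be the least prime of the block, and put $I=(q-1,x]$ and $H=x-q+1$. We have $V(I,k)=0$, and $I$ contains $m\varphi(k)+O(\log k)$ primes. The first part of Lemma \ref{known}(v) gives $H\gg\varphi(k)\log\varphi(k)$, so $H\geq k$. The second part gives $H\leq2mk\log x$, for otherwise $I$ would contain at least $(2+o(1))mk$ primes. Hence $Hx^{7/12}\leq4k^{2-\varepsilon}\log k$. The first assertion, with $\varepsilon/2$ in place of $\varepsilon$, now gives $V(I,k)>0$, a contradiction.
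\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
It suffices to treat $K\leq k\leq2K$ with $K$ large, and $k\leq x\leq k^{2-\varepsilon}$. Let $J$ run over the $O(\log K)$ powers of $(1-\eta)^{-1}$ in $[1,K^{1-6\eta}]$, and put $R=(JK)^{1/2}K^{-\eta}$. Then \eqref{par} holds. For each $k$ and $x$, one of these $J$ satisfies \eqref{int} with $I=(0,x]$.

Fix $J$, and let $X$ be the power of $2$ with $2JK\leq X<4JK$. Enlarge $B(k)$ and $D(k)$ by taking the maximum over all $z\leq X$. They are then independent of $x$. For an integer $z\leq X$, the interval $(0,z]$ is a disjoint union of $O(\log X)$ intervals of the form $\Delta=(j2^i,(j+1)2^i]\subseteq(0,X]$. Let $P_\Delta(\chi)$ be the sum of $\chi(p)$ over $p\in\Delta$ with $p\nmid s$. By Cauchy's inequality,
$$
B(k)^2\ll\frac{\log X}{L^2F}\sum_\Delta\Big|\sum_{\chi\in\mathcal X}c(\chi)\overline\chi(k)A(\chi,t)P_\Delta(\chi)\Big|^2,
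$$
where $\Delta$ runs over all such intervals. Their lengths add up to $O(X\log X)$. We sum over $k$ and use both parts of Lemma \ref{known}(i), together with $A(\chi,t)\ll L$ and $F^2\leq X$. This gives
$$
\sum_{K\leq k\leq2K}B(k)^2\lesssim\frac{K+F^2}F\sum_\Delta\sum_{\chi\in\mathcal X}|P_\Delta(\chi)|^2\lesssim\Big(\frac KF+F\Big)X^2.
$$
In $D(k)$ we have $K^{\eta/5}<F\leq K^{1-4\eta}$. Another application of Cauchy's inequality yields
$$
\sum_{K\leq k\leq2K}D(k)^2\lesssim(JK)^2K^{1-\eta/5}.
$$
So only $\Ot(K^{1-\eta/10})$ values of $k$ have $D(k)>JK^{1-\eta/20}$ for some $J$. For every other $k$, Lemma \ref{criterion} applies to all $x$ under consideration, with
$$
\log\frac R{R_0}=\frac12\log\frac{k^2}x-2\eta\log k+O(1).
$$
This proves the variance bound, with $\delta=\eta/20$.

Finally, if $m\leq k^{1-2\varepsilon}$ and $k$ is large, then the $m\varphi(k)$-th prime $x$ not dividing $k$ satisfies $k\leq x\ll k^{2-2\varepsilon}\log k$. Hence $V(x,k)>0$, and $k$ is not an $m$-fold $P$-integer.
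\end{proof}

\end{document}
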